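\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,tcolorbox,jheppub}
\newcommand{\dd}{{\rm d}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\LL}{\mathsf{L}}

\title{Loop integration and polylogarithmic solutions for cosmological triangle amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Wavefunction coefficients and correlators of conformally coupled scalars in a power-law FRW universe are known for every graph, as long as the loop momenta are not integrated. The integrated one-loop triangle was recently found to be dilogarithmic for constant couplings. Whether it stays polylogarithmic for time-dependent couplings, such as a cubic interaction in de Sitter (dS) space, was left open. In this note we prove that it does. We decompose the triangle, with three independent twists, into a few {\it basic loop integrals}, and write each as an Euler-Mellin integral with no square root of the integration variables. We then show that these variables can be integrated out one at a time. It follows that the integrated wavefunction coefficient and correlator are multiple polylogarithms with algebraic arguments, to all orders in the expansion around any non-negative integer twists. For the wavefunction, the same holds for every one-loop graph whose cycle is a triangle.
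}

\begin{document}
\maketitle

\section{Introduction and Review}

For a conformally coupled scalar, a power-law FRW background acts only through a factor $(-\tau)^{q-1}$ at each vertex. In three spatial dimensions, with scale factor $\propto\tau^p$, a $\phi^m$ vertex has twist $q=(4-m)p+1$. Thus $q=1$ describes flat space or a quartic vertex, $q=0$ a cubic vertex in dS, and small $q$ a cubic vertex during power-law inflation. The resulting amplitudes have been studied through polytopes~\cite{ABP}, differential equations~\cite{flow} and series expansions~\cite{FX}. He, Jiang, Liu, Yang and Zhang~\cite{He} obtained differential equations and recursive Euler-Mellin solutions for arbitrary graphs, and recovered multiple polylogarithms (MPLs) in the dS limit. Graphical rules for loops~\cite{BGL} and an all-order formula for the expansion around dS~\cite{MPR} followed. At loop level these results concern the {\it integrand}. One of the closing questions of~\cite{He} is which functions appear after loop integration, even for $q\to0$.

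For the bubble, canonical differential equations that include the loop integration are now available~\cite{CFS}. The triangle is harder, since its master integrals contain elliptic sectors~\cite{BBMMV}. At $q=1$ the triangle correlator is nevertheless dilogarithmic~\cite{PW,HMY}, and its first mass corrections are MPLs~\cite{AH}. McCune and Schwartz~\cite{MS} found that the elliptic periods also cancel in the $q=1$ wavefunction coefficient, for which they gave a dilogarithmic formula containing ten square roots. The FRW result is a three-fold energy integral of that formula, and they left open whether this integral is polylogarithmic. The answer is not automatic, because even a double integral of $\dd\log$ forms with algebraic arguments can fail to be an MPL~\cite{BD}.

In this note we answer the question. The main points are the following.
\begin{itemize}
\item For arbitrary twists $q_1,q_2,q_3$, we write the loop-integrated triangle as a finite sum of explicit Euler-Mellin integrals. We do not rationalize the ten roots simultaneously. Each term is given its own variables.
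\item We prove that the wavefunction coefficient and the correlator are MPLs {\it to all orders} around any non-negative integer twists, for general site energies. This includes cubic interactions in dS and near dS.
\item For the wavefunction, the result extends to triangles with arbitrary trees attached. It cannot extend to all one-loop graphs, since the box is not polylogarithmic even at $q=1$~\cite{MS} (see also~\cite{SY}).
\end{itemize}

In Sec.~\ref{sec:basic} we decompose the triangle and perform one of the three loop integrations. In Sec.~\ref{sec:rec} we remove the square roots and show that the remaining integrations can be done recursively. The key step is a change of variables for the term that carries the apparently elliptic pole. In Sec.~\ref{sec:dS} we expand around dS and around the other integer twists. The appendices contain the closure properties of MPLs and the convergence estimates that we use.

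\subsection{Basics of one-loop cosmological amplitudes}

Site $i=1,2,3$ has energy $X_i$, twist $q_i$ and incoming momentum $\mathbf k_i$. The momenta sum to zero and are not collinear. We write $k_i=|\mathbf k_i|$, $q_{12}=q_1+q_2$ and so on, and we work in the physical region $X_i>k_i$. Its boundary is treated at the end of Sec.~\ref{sec:dS}. With $\bp_1=\mathbf k_1$ and $\bp_2=-\mathbf k_2$, the edges $(12)$, $(13)$, $(23)$ carry the energies
\begin{equation}
Y_0=|\bl|,\qquad Y_1=|\bl-\bp_1|,\qquad Y_2=|\bl-\bp_2| .
\end{equation}
We also set $\Delta=|\bp_1\times\bp_2|$.

\paragraph{Wavefunction coefficients}
After rotating to Euclidean time and dropping overall constants,
\begin{equation}\label{eq:psi}
\psi(q)=\int\dd^3\ell\int_0^\infty\prod_{i=1}^3\dd t_i\,t_i^{q_i-1}e^{-X_it_i}\prod_{e=(ij)}G_{Y_e}(t_i,t_j),
\qquad G_Y(t,t')=\frac{e^{-Y|t-t'|}-e^{-Y(t+t')}}{2Y}.
\end{equation}
As in~\cite{ABP}, we write each vertex factor as $\int\dd A\,f_i(A)e^{-At}$. We call $f_i$ the {\it density} of site $i$ and define $g_i(u)=\int\dd A\,f_i(A)/(A+u)$. For $0<{\rm Re}\,q_i<1$,
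\begin{equation}\label{eq:fg}
f_i(A)=\frac{\theta(A-X_i)\,(A-X_i)^{-q_i}}{\Gamma(1-q_i)},\qquad g_i(u)=\frac{\Gamma(q_i)}{(X_i+u)^{q_i}} .
\end{equation}
Every integral $I$ below is therefore determined by its flat version, which has $q_i=1$ and site energies $A,B,C$:
\begin{equation}\label{eq:flat}
I=\int\dd A\,\dd B\,\dd C\;f_1(A)f_2(B)f_3(C)\,I^{\rm flat}(A,B,C).
\end{equation}
We will use \eqref{eq:flat} for other densities as well.

\paragraph{Correlators}
In the in-in formalism each vertex has a sign $\sigma_i=\pm$. In terms of the signed times $s_i=\sigma_it_i$, and without external-leg normalizations,
\begin{equation}\label{eq:corr}
\mathcal T(q)=\sum_{\sigma}e^{-\frac{{\rm i}\pi}{2}\sum_i\sigma_i(q_i-1)}\int\dd^3\ell\int_0^\infty\prod_{i=1}^3\dd t_i\,t_i^{q_i-1}e^{-X_it_i}\prod_{e=(ij)}\frac{e^{-Y_e|s_i-s_j|}}{2Y_e}.
\end{equation}
At fixed times the loop integral is at most logarithmically singular, so \eqref{eq:psi} and \eqref{eq:corr} converge for ${\rm Re}\,q_i>0$. Elsewhere they are defined by analytic continuation.

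\paragraph{Polylogarithms}
The MPLs are
\begin{equation}
\LL(a_1,\ldots,a_r;b)=\int_0^b\frac{\dd z}{z-a_1}\,\LL(a_2,\ldots,a_r;z),\qquad \LL(;b)=1,
\end{equation}
on any branch and with the usual regularization, {\it e.g.} $\LL(0;b)=\log b$. We call a function of the kinematics {\it polylogarithmic} if, away from an algebraic hypersurface, it is locally a polynomial in $\gamma_E$ and MPLs whose arguments and coefficients are algebraic functions over $\mathbb Q$. This class is closed under differentiation.

We also need Brown's notion of linear reducibility~\cite{Brown}. Let $\Sigma_1$ be a finite set of real polynomials in $z_1,\ldots,z_\nu$, with coefficients algebraic in the kinematics. If every member of $\Sigma_i$ has the form $az_i+b$ with $a,b$ independent of $z_i$, let $\Sigma_{i+1}$ consist of the irreducible factors of all $a$, all $b$ and all resultants
\begin{equation}
[az_i+b,\;a'z_i+b']=ab'-a'b .
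\end{equation}
The set $\Sigma_1$ is {\it linearly reducible} if this process reaches $\Sigma_\nu$. There is no condition on $\Sigma_\nu$, because its roots are algebraic functions of the kinematics alone.

We say that a function of $z$ has {\it letters in} $\Sigma$ if, on each component of the complement of the real zeros of $\Sigma$, it is a finite sum of products of three kinds of factors:
\begin{itemize}
\item polylogarithmic functions of the kinematics;
\item rational functions of $z$ with poles on $\Sigma$;
\item MPLs whose arguments are rational in $z$, such that the non-zero arguments and their non-zero differences have all zeros and poles on $\Sigma$.
\end{itemize}
The following properties are due to Brown~\cite{Brown,BrownM}; see also~\cite{Panzer,BPP}. Appendix~\ref{app:closure} explains how they apply to our domains and limits.
\begin{itemize}
\item[(P1)] Let $\Sigma_1$ be linearly reducible and let $F$ have letters in $\Sigma_1$. Provided the integrals converge absolutely, the integral of $F$ over $z_1,\ldots,z_i$ has letters in $\Sigma_{i+1}$, and its integral over $\mathbb R^\nu$ is polylogarithmic.
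\item[(P2)] If a polylogarithmic function has a finite limit as one variable tends to infinity, or to an algebraic function of the others, the limit is polylogarithmic.
\end{itemize}

\section{Basic loop integrals and their energy representations}\label{sec:basic}

In this section we split the triangle into separately convergent pieces. All but one of them then reduce to integrals containing a single square root.

\subsection{Decomposing the triangle into basic loop integrals}

Expand the three propagators in \eqref{eq:psi}. Following~\cite{He}, we call an edge {\it dashed} if it carries $e^{-Y(t+t')}/2Y$. Each dashed edge contributes a minus sign.

\paragraph{An even number of dashed edges}
These four terms are the integrals in \eqref{eq:corr}, where the edge $(ij)$ is dashed if $\sigma_i\neq\sigma_j$. Each arises from two opposite sign assignments. Their sum is thus half of an integral over all $s\in\mathbb R^3$. By the reflection $s\to-s$, it equals the integral over $s_1>s_3>s_2$ plus its two cyclic images. In this region
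\begin{equation}
\sum_eY_e|s_i-s_j|=u(s_1-s_3)+v(s_3-s_2),\qquad u=Y_0+Y_1,\quad v=Y_0+Y_2 .
\end{equation}
For each of the four sign patterns compatible with the ordering, define
\begin{equation}\label{eq:E}
\begin{aligned}
E_\sigma&=\int\frac{\dd^3\ell}{8Y_0Y_1Y_2}\,T_\sigma(u,v),\\
T_\sigma(u,v)&=\int_{s_1>s_3>s_2}\prod_i\dd t_i\,t_i^{q_i-1}e^{-X_it_i}\;e^{-u(s_1-s_3)-v(s_3-s_2)} .
\end{aligned}
\end{equation}
Up to phases, the $T_\sigma$ are basic time integrals of~\cite{FX,He}. For $(\sigma_1,\sigma_3,\sigma_2)=(+,+,+)$ and $(+,+,-)$, their flat versions are respectively
\begin{equation}\label{eq:Tflat}
\frac1{(A+u)(A+C+v)(A+B+C)},\qquad\frac1{(A+u)(A+C+v)(B+v)} .
\end{equation}
The other two follow from $(A,u)\leftrightarrow(B,v)$.

\paragraph{Three dashed edges}
Here the time integrals factorize, and the term is
\begin{equation}
Z^{\rm flat}=\int\frac{\dd^3\ell}{8Y_0Y_1Y_2}\,\frac1{(A+Y_0+Y_1)(B+Y_0+Y_2)(C+Y_1+Y_2)} .
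\end{equation}

\paragraph{One dashed edge}
If only $(12)$ is dashed, we have a chain whose end sites carry energies $\alpha=A+Y_0$ and $\beta=B+Y_0$. We do not split this chain into time orderings. Instead we integrate out both ends using
\begin{equation}
\int_0^\infty\dd t\,e^{-\alpha t}\,\frac{e^{-Y|t-t_3|}}{2Y}=\frac{e^{-Yt_3}}{2Y(\alpha-Y)}-\frac{e^{-\alpha t_3}}{\alpha^2-Y^2}.
\end{equation}
The $t_3$ integral then gives $S_0-S_1-S_2+S_3$, where
\begin{align}
S_0^{\rm flat}&=\int\frac{\dd^3\ell}{2Y_0}\,\frac1{(\alpha^2-Y_1^2)(\beta^2-Y_2^2)(\alpha+\beta+C)},\label{eq:S0}\\
S_1^{\rm flat}&=\int\frac{\dd^3\ell}{4Y_0Y_2}\,\frac1{(\alpha^2-Y_1^2)(\beta-Y_2)(\alpha+Y_2+C)},\\
S_3^{\rm flat}&=\int\frac{\dd^3\ell}{8Y_0Y_1Y_2}\,\frac1{(\alpha-Y_1)(\beta-Y_2)(Y_1+Y_2+C)},
\end{align}
and $S_2$ is $S_1$ with sites $1$ and $2$ exchanged.

The triangle inequality gives $\alpha-Y_1\ge A-k_1>0$ and $\beta-Y_2\ge B-k_2>0$. All flat integrands are therefore positive. They decrease with $A,B,C$ and fall at least as fast as $|\bl|^{-4}$. Using $\alpha+Y_1\ge Y_0+Y_1$ and $\beta+Y_2\ge Y_0+Y_2$, the integrands of the $S_j$ with the densities \eqref{eq:fg} are $O(|\bl|^{-3-{\rm Re}\,q_3})$. So every piece converges absolutely, and we may reorder its integrations. We have obtained
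\begin{tcolorbox}
\begin{equation}\label{eq:decomp}
\begin{aligned}
\psi&=\sum_{\rm cyclic}\Big(\sum_\sigma E_\sigma-S_0+S_1+S_2-S_3\Big)-Z,\\
\mathcal T&=\sum_{\rm cyclic}\sum_\sigma2\cos\Big(\frac\pi2\sum_i\sigma_i(q_i-1)\Big)E_\sigma .
\end{aligned}
\end{equation}
\end{tcolorbox}
We call $E_\sigma$, $S_j$ and $Z$ the basic loop integrals. The pole at $A+B+C+2Y_0=0$, which produces the elliptic sector of~\cite{BBMMV}, occurs only in $S_0$. Its residue is even in $Y_1$ and $Y_2$, as emphasized in~\cite{MS}. Our decomposition makes the whole integrand of $S_0$ even in these energies.

\subsection{Integrating out one loop direction}

We use the standard Baikov variables. For real $y_0,y_1,y_2$, define a vector $\bl_\parallel$ in the plane of $\bp_1,\bp_2$ and a polynomial $H$ by
\begin{equation}\label{eq:H}
\begin{gathered}
2\bl_\parallel\cdot\bp_i=y_0^2+k_i^2-y_i^2,\qquad H(u,v,w)=|\bl_\parallel|^2-y_0^2,\\
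u=y_0+y_1,\qquad v=y_0+y_2,\qquad w=y_1+y_2 .
\end{gathered}
\end{equation}
For $y_j=\pm Y_j$, the quantity $-H$ is the squared distance of $\bl$ from that plane. Hence $H$ is symmetric under permutations of the pairs $(u,k_1)$, $(v,k_2)$, $(w,k_3)$. The Jacobian of $\bl\mapsto(Y_0^2,Y_1^2,Y_2^2)$ is $8\Delta\sqrt{-H}$. Adding the two sides of the plane, we have for any fixed choice of signs
\begin{equation}\label{eq:measure}
\frac{\dd^3\ell}{Y_0Y_1Y_2}=\frac{2\,\dd Y_0\dd Y_1\dd Y_2}{\Delta\sqrt{-H}}=\frac{\dd u\,\dd v\,\dd w}{\Delta\sqrt{-H}} .
\end{equation}

The polynomial $H$ is quadratic in $w$. To see this, introduce the Minkowski vectors $K=(y_0,\bl_\parallel)$, $K_1=(u,\bp_1)$ and $K_2=(v,\bp_2)$. At fixed $u,v$, the vector $K$ moves on the line $2K\cdot K_i=K_i^2$. The direction of this line is $(1,\mathbf e)$, where $\mathbf e\cdot\bp_1=u$ and $\mathbf e\cdot\bp_2=v$. The extremum of $K^2=-H$ on the line is the squared circumradius of the triangle $0,K_1,K_2$. The Gram determinant of $K_1,K_2$ is $-Q$, where
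\begin{equation}
Q=|u\bp_2-v\bp_1|^2-\Delta^2=\Delta^2(|\mathbf e|^2-1).
\end{equation}
Since $2y_0=u+v-w$, there is a $w_*(u,v)$ such that
\begin{equation}\label{eq:parabola}
H=\frac{Q}{4\Delta^2}(w-w_*)^2-\frac{(u^2-k_1^2)(v^2-k_2^2)\big(k_3^2-(u-v)^2\big)}{4Q}.
\end{equation}

Take $y_j=Y_j$. The triangle inequalities confine $(u,v)$ to the closure of
\begin{equation}\label{eq:R}
\mathcal R=\{u>k_1,\ v>k_2,\ |u-v|<k_3\}.
\end{equation}
Conversely, on $\mathcal R$ we have $|\mathbf e|\ge u/k_1>1$, so \eqref{eq:parabola} is negative on a non-empty bounded interval of $w$. On this interval the $|y_j|$ are the edge energies of a real $\bl$. A negative $y_j$ would then force $u\le k_1$ or $v\le k_2$. The whole interval is therefore physical.

For a quadratic $P(w)$ with leading coefficient $c>0$, integration between its real roots gives
\begin{equation}\label{eq:elem}
\int\frac{\dd w}{\sqrt{-P}}=\frac\pi{\sqrt c},\qquad\int\frac{\dd w}{|w-w_0|\sqrt{-P}}=\frac\pi{\sqrt{P(w_0)}}\quad\text{if }P(w_0)>0 .
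\end{equation}
The first formula yields
\begin{equation}\label{eq:EQ}
E_\sigma=\frac\pi4\int_{\mathcal R}\frac{\dd u\,\dd v}{\sqrt Q}\,T_\sigma(u,v).
\end{equation}
At $q_i=1$ this is the representation of Pimentel and Westerdijk~\cite{PW}. We apply the second formula in three ways.
\begin{itemize}
\item In $Z$ we take $y_j=Y_j$ and integrate over $w$, with the pole at $w=-C$.
\item In $S_3$ we take $(y_0,y_1,y_2)=(Y_0,-Y_1,-Y_2)$, so that the denominator is $(A+u)(B+v)(C-w)$. We integrate over $v$, with the pole at $v=-B$. The fixed sums $Y_2+Y_1=-w$ and $Y_2+Y_0=u-w$ range over a relabeled copy of \eqref{eq:R}.
\item In $S_1$ we write $\dd^3\ell/(Y_0Y_2)=\dd Y_0\,\dd Y_2\,\dd(Y_1^2)/(\Delta\sqrt{-H})$, with $|Y_0-Y_2|<k_2<Y_0+Y_2$. By \eqref{eq:H}, $H$ is quadratic in $Y_1^2$, and we integrate over $Y_1^2$ with the pole at $\alpha^2$. We then set $(y_0,y_1,y_2)=(Y_0,-\alpha,-Y_2)$. This gives $u=-A$, $v=Y_0-Y_2$, $u-w=Y_0+Y_2$ and $\dd Y_0\dd Y_2=\dd v\,\dd w/2$.
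\end{itemize}
After the integration \eqref{eq:flat}, all three cases have the same form. Write $\bar F(x)=F(-x)$ and
\begin{equation}
J[F_1,F_2,F_3;\Omega]=\frac{\pi}{8\Delta}\int_\Omega\frac{\dd u\,\dd v\,\dd w}{\sqrt H}\,F_1(u)F_2(v)F_3(w).
\end{equation}
Then
\begin{tcolorbox}
\begin{equation}\label{eq:Js}
\begin{aligned}
Z&=J[g_1,g_2,\bar f_3;\ u>k_1,\ v>k_2,\ |u-v|<k_3],\\
S_1&=J[\bar f_1,g_2,\bar g_3;\ |v|<k_2,\ u-w>k_2],\\
S_2&=J[g_1,\bar f_2,\bar g_3;\ |u|<k_1,\ v-w>k_1],\\
S_3&=J[g_1,\bar f_2,\bar g_3;\ |u|<k_1,\ w<-k_3,\ u-w>k_2].
\end{aligned}
\end{equation}
\end{tcolorbox}
In each line, $H>0$ on the support of the integrand. Moreover, after a permutation of the pairs $(u,k_1)$, $(v,k_2)$, $(w,k_3)$, every boundary either fixes one coordinate or has the form $u-v=\pm k_3$. The value $k_3$ in the latter case will be essential.

\section{Recursive solutions for basic loop integrals}\label{sec:rec}

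We now show that each basic loop integral is linearly reducible in suitable variables. It is convenient to allow general densities. We call $f_i$ {\it admissible} if it is absolutely integrable, has compact support in $(k_i,\infty)$, and has letters in a finite set $\{A-c\}$ with real $c$. By (P1), $g_i(u)$ then has letters of the same type. The basic example is
\begin{equation}\label{eq:logs}
f_i(A)=\theta(A-X_i)\,\theta(X_i+\Lambda-A)\,\log^m(A-X_i).
\end{equation}
Below, $c$ and $c'$ run over finite sets of real numbers that depend algebraically on the kinematics and not on the integration variables.

\subsection{Removing the square roots}

Let $\mathbf n=x_1\bp_1+x_2\bp_2$ be the unit vector at angle $\varphi$ in the plane of the momenta. The functions $x_1,x_2$ and the form $\dd\varphi$ are rational in $a=\tan(\varphi/2)$. From \eqref{eq:H},
\begin{equation}
\begin{gathered}
2(y_0-\mathbf n\cdot\bl_\parallel)=M_0-wM_1,\\
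M_0=u+v-(x_1+x_2)uv-x_1k_1^2-x_2k_2^2,\qquad M_1=1-x_1u-x_2v=1-\mathbf n\cdot\mathbf e .
\end{gathered}
\end{equation}
For $|\mathbf b|>|b_0|$ we have $\int_0^{2\pi}\dd\varphi\,\delta(b_0-\mathbf n\cdot\mathbf b)=2/\sqrt{|\mathbf b|^2-b_0^2}$. Therefore
\begin{equation}
\frac1{\sqrt Q}=\frac1{2\Delta}\int\dd\varphi\,\delta(M_1),\qquad\frac1{\sqrt H}=\int\dd\varphi\,\delta(M_0-wM_1).
\end{equation}
Using the delta functions to eliminate $v$ and $w$ respectively, we find
\begin{tcolorbox}
\begin{align}
E_\sigma&=\frac\pi{8\Delta}\int_0^{2\pi}\dd\varphi\int\frac{\dd u}{|x_2|}\,\Big[\mathbf 1_{\mathcal R}\,T_\sigma(u,v)\Big]_{v=(1-x_1u)/x_2},\label{eq:Erat}\\
J&=\frac\pi{8\Delta}\int_0^{2\pi}\dd\varphi\int\frac{\dd u\,\dd v}{|M_1|}\,\Big[\mathbf 1_\Omega\,F_1(u)F_2(v)F_3(w)\Big]_{w=M_0/M_1}.\label{eq:Jrat}
\end{align}
\end{tcolorbox}
For example, with the densities \eqref{eq:fg} the fully dashed term becomes
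\begin{equation}
Z=\frac{\pi\,\Gamma(q_1)\Gamma(q_2)}{8\Delta\,\Gamma(1-q_3)}\int_0^{2\pi}\!\dd\varphi\int_{\mathcal R}\frac{\dd u\,\dd v}{|M_1|}\,\frac{\theta(-X_3-M_0/M_1)}{(X_1+u)^{q_1}(X_2+v)^{q_2}(-X_3-M_0/M_1)^{q_3}} .
\end{equation}
In both \eqref{eq:Erat} and \eqref{eq:Jrat} we integrate over $a$ last, so the dependence on $a$ is unrestricted.

\paragraph{Reduction of $E_\sigma$}
Insert \eqref{eq:flat} and \eqref{eq:Tflat} into \eqref{eq:Erat}. At fixed $a$, every letter and every boundary is an affine function of $(A,B,C,u)$. Resultants of affine functions are again affine, so the set is linearly reducible.

\paragraph{Reduction of $J$}
We first make the permutation described below \eqref{eq:Js}, and then apply \eqref{eq:Jrat}. Besides polynomials in $a$, the letters and boundaries are
\begin{equation}\label{eq:Jset}
u-c,\qquad v-c,\qquad M_0-cM_1,\qquad M_1,\qquad u-v\pm k_3 .
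\end{equation}
Put $\kappa=x_1+x_2$, $\hat u=1-\kappa u$ and $\hat v=1-\kappa v$. The condition $|\mathbf n|^2=1$ reads
\begin{equation}
\kappa\,(x_1k_1^2+x_2k_2^2)=1+x_1x_2k_3^2 .
\end{equation}
It shows that the last three entries of \eqref{eq:Jset}, multiplied by $\pm\kappa$, are
\begin{equation}
m_c=\hat u\hat v+x_1x_2k_3^2+c\,m_\infty,\qquad m_\infty=x_1\hat u+x_2\hat v,\qquad d_\pm=\hat u-\hat v\mp\kappa k_3 .
\end{equation}
All these polynomials have degree at most one in each of $\hat u$ and $\hat v$. Only in $m_c$ does the coefficient of $\hat u$ depend on $\hat v$, and the resultant of $m_c$ with $u-c'$ is linear in $\hat v$. So only three kinds of resultants in $\hat u$ can be quadratic in $\hat v$. Each of them factorizes:
\begin{equation}
\begin{aligned}
{}[m_c,m_\infty]&=x_2(\hat v-x_1k_3)(\hat v+x_1k_3),\\
[m_c,m_{c'}]&=(c'-c)\,[m_c,m_\infty],\\
[d_\pm,m_c]&=(\hat v\pm x_1k_3)(\hat v\pm x_2k_3+c\kappa).
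\end{aligned}
\end{equation}
Hence \eqref{eq:Jset} is linearly reducible in the order $u,v,a$.

\subsection{The term with the apparently elliptic pole}

It remains to treat $S_0$. Its three denominators are affine in $(Y_0,\bl)$:
\begin{equation}
\begin{gathered}
D_1=A^2-k_1^2+2(AY_0+\bl\cdot\bp_1),\qquad D_2=B^2-k_2^2+2(BY_0+\bl\cdot\bp_2),\\
D_3=A+B+C+2Y_0 .
\end{gathered}
\end{equation}
We combine them with Feynman parameters as $D_1+xD_2+(\xi-A)D_3$, where $x>0$ and $\xi>A$. Radial and then angular integration give, for $\mathcal M>0$ and $b_0>|\mathbf b|$,
\begin{equation}
\int\frac{\dd^3\ell}{Y_0}\,\frac1{[\mathcal M+2(b_0Y_0+\mathbf b\cdot\bl)]^3}=\frac{\pi}{2\mathcal M(b_0^2-|\mathbf b|^2)} .
\end{equation}
Both conditions hold because $A>k_1$ and $B>k_2$. Thus
\begin{equation}
S_0^{\rm flat}=\frac\pi2\int_0^\infty\dd x\int_A^\infty\frac{\dd\xi}{\mathcal M\,V},
\end{equation}
where, with $\mu=x(B^2-k_2^2)$,
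\begin{equation}
\mathcal M=\xi A-k_1^2+\mu+(\xi-A)(B+C),\qquad V=(\xi+xB)^2-|\bp_1+x\bp_2|^2 .
\end{equation}

We still have to integrate over $A,B,C$, and both $\mathcal M$ and $V$ are quadratic in $B$. The remedy is to mix this energy with the Feynman parameters. At fixed $\xi$, we replace $(B,x)$ by
\begin{equation}\label{eq:eta}
\eta_\pm=B+\frac{\mu}{\xi\mp k_1}.
\end{equation}
The map $(B,\mu)\mapsto(\eta_+,\eta_-)$ is linear, with Jacobian $2k_1/(\xi^2-k_1^2)$. It obeys
\begin{equation}
(\xi^2-k_1^2)(\eta_+-\eta_-)=2k_1\mu,\qquad(\xi^2-k_1^2)(\eta_+\eta_--B^2)=2\mu\xi B+\mu^2 .
\end{equation}
Comparing with $(B^2-k_2^2)V=(\xi^2-k_1^2)(B^2-k_2^2)+2\mu(\xi B-\bp_1\cdot\bp_2)+\mu^2$, we obtain
\begin{equation}
\frac{\dd B\,\dd x}{V}=\frac{\dd\eta_+\dd\eta_-}{2k_1U},\qquad U=\eta_+\eta_--k_2^2-\frac{\bp_1\cdot\bp_2}{k_1}(\eta_+-\eta_-).
\end{equation}
The other denominator becomes
\begin{equation}
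2k_1\mathcal M=(A+k_1)(\xi-k_1)(C+\eta_++k_1)-(A-k_1)(\xi+k_1)(C+\eta_--k_1),
\end{equation}
as one checks by inserting \eqref{eq:eta} and collecting the coefficients of $B+C$, $\mu$ and $1$. Finally, set
\begin{equation}
\lambda=\frac{A-k_1}{A+k_1},\qquad\rho=\frac{\xi-k_1}{\xi+k_1}.
\end{equation}
Then $\dd A/(A+k_1)=\dd\lambda/(1-\lambda)$, and likewise for $\xi$. Also, \eqref{eq:eta} gives $\eta_--B=\rho(\eta_+-B)$. The result is
\begin{tcolorbox}
\begin{equation}\label{eq:S0rat}
\begin{gathered}
S_0=\frac\pi2\int\limits_{\substack{0<\lambda<\rho<1\\ \eta_-<\eta_+}}\frac{\dd C\,\dd\lambda\,\dd\rho\,\dd\eta_-\dd\eta_+}{(1-\lambda)(1-\rho)\,U\,N_C}\;f_1\Big(k_1\frac{1+\lambda}{1-\lambda}\Big)\,f_2\Big(\frac{\eta_--\rho\eta_+}{1-\rho}\Big)\,f_3(C),\\
N_C=\rho\,(C+\eta_++k_1)-\lambda\,(C+\eta_--k_1).
\end{gathered}
\end{equation}
\end{tcolorbox}

For admissible densities, the letters and boundaries of \eqref{eq:S0rat} are
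\begin{equation}
N_C,\quad C-c,\quad\lambda-c,\quad\rho-\lambda,\quad\rho-c,\quad\rho(\eta_+-c)-(\eta_--c),\quad\eta_+-\eta_-,\quad U .
\end{equation}
We reduce this set in the order $C,\lambda,\rho,\eta_-,\eta_+$.
\begin{enumerate}
\item The coefficient of $C$ in $N_C$ is $\rho-\lambda$. So the only new polynomials at the first step are the $N_c$, which are linear in $\lambda$.
\item The resultant in $\lambda$ of $N_c$ with $N_{c'}$, or with $\rho-\lambda$, is a constant multiple of $\rho\,(\eta_+-\eta_-+2k_1)$. Up to sign, its resultant with $\lambda-c'$ is $\rho(\eta_++c+k_1)-c'(\eta_-+c-k_1)$.
\item Every polynomial that contains $\rho$ now has the form $\rho\,l_+(\eta_+)-l_-(\eta_-)$, with $l_\pm$ affine. The resultant of two of them is $l_+'l_--l_+l_-'$, which has degree at most one in $\eta_-$. The same is true of the polynomials that do not contain $\rho$.
\item We can therefore eliminate $\eta_-$, which leaves polynomials in $\eta_+$ alone.
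\end{enumerate}

All the basic loop integrals are thus linearly reducible. For admissible densities they converge absolutely, since their flat versions have positive integrands and are bounded on the supports. Applying (P1) to \eqref{eq:decomp} gives the main result of this section:
\begin{tcolorbox}
\begin{equation}\label{eq:adm}
\text{For any admissible }f_1,f_2,f_3,\text{ the integrated triangle }\psi\text{ is polylogarithmic.}
\end{equation}
\end{tcolorbox}

\section{Back to de Sitter: all orders in the twists}\label{sec:dS}

The densities \eqref{eq:fg} do not have compact support, and the basic loop integrals diverge as $q\to0$. We therefore introduce a cutoff, expand, and remove the cutoff at the end. It is enough to expand around $q=0$, because
\begin{equation}\label{eq:shift}
\psi(n+\epsilon)=\prod_i(-\partial_{X_i})^{n_i}\,\psi(\epsilon),\qquad n\in\mathbb Z_{\ge0}^3,
\end{equation}
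and the same relation holds for each $E_\sigma$.

\paragraph{Triangle wavefunction}
Let $\psi_\Lambda$ be obtained by restricting the densities \eqref{eq:fg} to $A<X_i+\Lambda$. It is holomorphic for ${\rm Re}\,q_i<1$. Its Taylor coefficients at $q=0$ are combinations of triangles with the densities \eqref{eq:logs}. By \eqref{eq:adm}, they are polylogarithmic in $(X,k,\Lambda)$.

The function $\psi$ is homogeneous of degree $-q_{123}$. Hence $q_{123}\psi=\mathcal D\psi$, where $\mathcal D=-\sum_i(X_i\partial_{X_i}+k_i\partial_{k_i})$. We prove in Appendix~\ref{app:cut} that
\begin{equation}\label{eq:limpsi}
q_{123}\,\psi(q)=\lim_{\Lambda\to\infty}\mathcal D\psi_\Lambda(q),
\end{equation}
uniformly near $q=0$. The limit can therefore be taken on each Taylor coefficient, and (P2) applies.

\paragraph{Triangle correlator}
Split $E_\sigma$ according to the order of the $t_i$. In the sector $t_i>t_j>t_l$, set $(t_i,t_j,t_l)=t\,(1,r_1,r_1r_2)$ and integrate over $t$. This gives the Euler-Mellin form of the time integral found in~\cite{He},
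\begin{equation}\label{eq:Tsector}
T=\Gamma(q_{123})\int_0^1\dd r_1\dd r_2\;r_1^{q_{jl}-1}r_2^{q_l-1}P^{-q_{123}},\qquad P=\omega_1+\omega_2r_1+\omega_3r_1r_2,
\end{equation}
where the $\omega$'s are affine in $u,v$. The poles from $r_1=0$ and $r_2=0$ are extracted by
\begin{equation}\label{eq:subtract}
\int_0^1\dd r\,r^{q-1}F(r)=\frac{F(0)}q+\int_0^1\dd r\,r^{q-1}\big(F(r)-F(0)\big).
\end{equation}
Let $E$ be the contribution of this sector to \eqref{eq:EQ}, and let $E_\Lambda$ be its part with $u<\Lambda$. Reducing $\{P,r_1,r_2,1-r_1,1-r_2\}$ in the order $r_2,r_1$ leaves only sums of consecutive $\omega$'s. In \eqref{eq:Erat} these are affine in $u$. By (P1), the Taylor coefficients of $\Pi(q)E_\Lambda$ are polylogarithmic, where
\begin{equation}
\Pi(q)=q_1q_2q_3\;q_{12}q_{13}q_{23}\;q_{123}^2 .
\end{equation}

Let $\delta=(s_1-s_2)/t$. Depending on the signs, it equals $1-r_1r_2$, $1+r_1$ or $1+r_1r_2$. Let $T_\infty(q)$ be \eqref{eq:Tsector} with $P$ replaced by $\delta$. The same reduction applies to $T_\infty$. We prove in Appendix~\ref{app:cut} that
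\begin{equation}\label{eq:limE}
\Pi(q)E=\lim_{\Lambda\to\infty}\Pi(q)\Big(E_\Lambda+\frac\pi2\,T_\infty(q)\,\frac{\Lambda^{-q_{123}}}{q_{123}}\Big),
\end{equation}
uniformly near $q=0$, so (P2) applies again. Together with \eqref{eq:decomp} and \eqref{eq:shift}, this proves our main result.

\begin{tcolorbox}
For every $n\in\mathbb Z_{\ge0}^3$, the loop-integrated functions
\begin{equation}\label{eq:main}
\epsilon_{123}\,\psi(n+\epsilon)\qquad\text{and}\qquad\Pi(\epsilon)\,\mathcal T(n+\epsilon)
\end{equation}
are holomorphic at $\epsilon=0$. Every Taylor coefficient in $\epsilon_1,\epsilon_2,\epsilon_3$ is a polylogarithmic function of $X_1,X_2,X_3,k_1,k_2,k_3$.
\end{tcolorbox}

When $\psi$ or $\mathcal T$ is itself regular at $n$, its Taylor coefficients are rational linear combinations of those of \eqref{eq:main}. For the correlator, the proof applies to each time ordering separately.

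As a simple illustration, the lowest coefficient at $n=0$ can be found directly. At $q=0$, the integrand of $\mathcal D\psi$ is a total derivative in the overall time scale. The boundary term is independent of $X$ and $k$, and equals $4\pi\,{\rm Tr}\,(G_1t^{-1})^3$. The operator $G_1t^{-1}$ has the complete set of Laguerre eigenfunctions $te^{-t}L^{(1)}_{m-1}(2t)$, with eigenvalues $1/2m$ for $m\ge1$. Hence $q_{123}\psi\to\frac\pi2\zeta(3)$. This pole is the late-time logarithm of the dS triangle (see~\cite{McCune} and references therein). The statement \eqref{eq:main} covers the finite part and all higher orders.

\paragraph{Triangles with trees attached}
Let $\mathcal G$ be a triangle with trees attached and at least one tree edge. Assume that every site energy exceeds the norm of the external momentum entering that site. Here $\mathbf k_i$ denotes the total momentum entering the triangle at site $i$. At every site $j$, we shift $X_j\to X_j+\nu_j$ and integrate over $0<\nu_j<\Lambda$ with weight $\nu_j^{-q_j}/\Gamma(1-q_j)$.

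At fixed shifts, a leaf of energy $\mathcal E$ is removed by the standard identity
\begin{equation}
\int_0^\infty\dd t'\,e^{-\mathcal Et'}G_Y(t,t')=\frac{e^{-Yt}-e^{-\mathcal Et}}{(\mathcal E-Y)(\mathcal E+Y)} .
\end{equation}
This adds $Y$ or $\mathcal E$ to the energy of the neighboring site, and adds a vector of norm $Y$ to its momentum. By the triangle inequality the assumption on the energies is preserved. In particular, $\mathcal E>Y$ at every step.

When all leaves are gone, site $i$ of the triangle has a density that is a finite sum of terms
\begin{equation}
\int_0^\Lambda\prod_j\frac{\dd\nu_j\,\nu_j^{-q_j}}{\Gamma(1-q_j)}\;R(\nu)\,\delta\big(A-\mathcal E_i(\nu)\big).
\end{equation}
The index $j$ runs over site $i$ and the trees attached to it. The function $\mathcal E_i>k_i$ is affine and contains $\nu_i$ with coefficient one, while $R$ is a bounded product of inverse affine functions. After expanding at $q=0$ and eliminating $\nu_i$, all letters and boundaries are affine in $(\nu,A)$. By (P1), every Taylor coefficient of this density is admissible, so \eqref{eq:adm} applies. Appendix~\ref{app:cut} shows that the limit $\Lambda\to\infty$ is uniform near $q=0$. Using (P2) and the analog of \eqref{eq:shift}, we conclude:
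\begin{tcolorbox}
For every such graph $\mathcal G$, the loop-integrated wavefunction coefficient is holomorphic at all non-negative integer twists, and all its Taylor coefficients there are polylogarithmic.
\end{tcolorbox}

\paragraph{One leg per site}
The Taylor coefficients of \eqref{eq:main} are continuous for all $X_i>0$, because the estimates in Appendix~\ref{app:cut} do not use $X_i>k_i$. Applying (P2) to the limits $X_i\to k_i$, one at a time, extends the result to the boundary of the physical region. In particular it covers the triangle contribution to the three-point function of $\phi^3$ theory, in dS and to all orders near dS.

\section{Conclusions and outlook}

We have carried the Euler-Mellin solution of~\cite{He} through the loop integration for the triangle. Time-dependent couplings do not take this graph outside the class of MPLs at any order around non-negative integer twists, which answers the question of~\cite{MS}. The proof is constructive, since it specifies the variables and the order of every integration. We have not carried out these integrations to obtain explicit expressions. Several directions remain.
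\begin{itemize}
\item The finite part of the dS triangle could now be computed from \eqref{eq:Erat}, \eqref{eq:Jrat} and \eqref{eq:S0rat}. Our reductions may contain spurious letters, and we have not determined the minimal alphabet.
\item It would be useful to find a canonical system of differential equations for the basic loop integrals at generic twists, extending the one for the bubble~\cite{CFS}.
\item We have worked in three spatial dimensions and attached trees only to the wavefunction. It would be interesting to lift these restrictions, and to see whether twists enlarge the function space of the box.
\end{itemize}

\appendix

\section{Closure properties of polylogarithms}\label{app:closure}

\paragraph{Integration}
In~\cite{Brown,Panzer}, (P1) is stated for integration over the positive orthant. It rests on three results for a linearly reducible set.
\begin{enumerate}
\item A function with letters in $\Sigma_i$ is a combination of the functions $\LL(\zeta_1,\ldots,\zeta_r;z_i)$, where each $\zeta$ is zero or a root $-b/a$ of a member of $\Sigma_i$. The coefficients are rational in $z_i$ and otherwise have letters in $\Sigma_{i+1}$. The constants in this rewriting are polylogarithmic, as one sees by evaluating at a point with algebraic coordinates.
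\item Such a combination has a primitive in $z_i$ of the same form.
\item The regularized limits of this primitive at the roots and at infinity have letters in $\Sigma_{i+1}$. This is because the roots and their differences have zeros and poles only on $\Sigma_{i+1}$.
\end{enumerate}
To pass to our domains, fix a component of the complement of $\Sigma_{i+1}$. Over it the roots are real and finite and keep their order, since no leading coefficient or resultant vanishes. The $z_i$ integral is then a fixed finite sum of integrals between consecutive roots or $\pm\infty$. When it converges absolutely, each term is a difference of two of the limits in step 3. It therefore has letters in $\Sigma_{i+1}$, and Fubini's theorem allows us to iterate. For the last variable we first factor $\Sigma_\nu$ over the algebraic closure.

\paragraph{Limits}
An MPL is a function on a moduli space $\mathcal M_{0,N}$ of marked spheres. Near any point of the compactification $\overline{\mathcal M}_{0,N}$, it is a polynomial in the logarithms of the boundary coordinates, with holomorphic coefficients. These coefficients restrict to polylogarithms on the boundary stratum (\cite{BrownM}; see also Theorem 2.20 of~\cite{BPP}).

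In the limits of (P2), all algebraic arguments and coefficients are Laurent series in a fractional power $z$ of the small parameter. The arguments trace an arc that ends at an algebraic point of $\overline{\mathcal M}_{0,N}$. Each MPL thus has an expansion in $z$ and $\log z$ with a polylogarithmic constant term. Its other coefficients are polylogarithmic too, by differentiation in $z$ and induction on the weight. The full function then has an expansion $\sum_{j\ge j_0}\sum_{m\le m_0}c_{jm}z^j\log^mz$ with polylogarithmic $c_{jm}$. If its limit is finite, that limit is $c_{00}$.

\section{Removing the cutoffs}\label{app:cut}

Here $\lesssim$ denotes an inequality up to a constant that is locally uniform in the kinematics and the twists.

\paragraph{Triangle wavefunction}
Let $W(t)=\int\dd^3\ell\prod_eG_{Y_e}$. Write
\begin{equation}\label{eq:Gtheta}
G_Y(t,t')=\frac12\int_{|t-t'|}^{t+t'}\dd\vartheta\,e^{-Y\vartheta},\qquad\Theta=\vartheta_0+\vartheta_1+\vartheta_2 .
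\end{equation}
The triangle inequality gives $\sum_e\vartheta_eY_e\ge|\Theta\bl-\vartheta_1\bp_1-\vartheta_2\bp_2|$. Hence $\int\dd^3\ell\,e^{-\sum\vartheta_eY_e}\le8\pi/\Theta^3$. The operator $k\cdot\partial_k$ rescales $\bp_1,\bp_2$, so $|k\cdot\partial_kY_e|\le\max k_i$ at fixed $\bl$. It follows that
\begin{equation}
0\le W\lesssim\int\frac{\dd^3\vartheta}{\Theta^3},\qquad|k\cdot\partial_kW|\lesssim\int\frac{\dd^3\vartheta}{\Theta^2},
\end{equation}
where the integrals run over the box defined by \eqref{eq:Gtheta}.

Take $t_1>t_2>t_3$. The box has volume $8t_2t_3^2$, and on it $2(t_1-t_3)\le\Theta\le6t_1$. If $t_3\le t_1/2$, we use $\Theta\ge t_1$. Otherwise $t_2t_3^2/t_1^3>1/8$, and we enlarge the box to all positive $\vartheta_e$ with $\Theta$ in the stated range. In both cases
\begin{equation}\label{eq:Wbound}
W\lesssim\Phi,\qquad|k\cdot\partial_kW|\lesssim t_1\Phi,\qquad\Phi=\frac{t_2t_3^2}{t_1^3}\log\frac{3t_1}{t_1-t_3}.
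\end{equation}
Now
\begin{equation}\label{eq:Dpsi}
\mathcal D\psi=\int\prod_i\dd t_i\,t_i^{q_i-1}e^{-X_it_i}\,\big(X\cdot t-k\cdot\partial_k\big)W .
\end{equation}
With $t_2=t_1r_1$ and $t_3=t_1r_1r_2$, its integrand is bounded by a constant times
\begin{equation}
t_1^{{\rm Re}\,q_{123}}\,e^{-X_1t_1}\;r_1^{{\rm Re}\,q_{23}+2}\;r_2^{{\rm Re}\,q_3+1}\,\log\frac3{1-r_1r_2}.
\end{equation}
This is integrable for ${\rm Re}\,q_i>-1/3$, and the other orderings are alike. So \eqref{eq:Dpsi} continues $q_{123}\psi$ holomorphically to that region.

The cutoff replaces each $t^{q-1}$ by
\begin{equation}\label{eq:chi}
\chi_\Lambda(t)=\int_0^\Lambda\frac{\dd\nu\,\nu^{-q}e^{-\nu t}}{\Gamma(1-q)},\qquad|\chi_\Lambda(t)|\le\frac{\Gamma(1-{\rm Re}\,q)}{|\Gamma(1-q)|}\,t^{{\rm Re}\,q-1}.
\end{equation}
This function is independent of $X$ and $k$, and it tends to $t^{q-1}$. Dominated convergence proves \eqref{eq:limpsi}, locally uniformly for $-1/3<{\rm Re}\,q_i<1$.

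\paragraph{Triangles with trees attached}
We use $W\lesssim\Phi$ on the triangle and $0\le G_Y(t,t')\le\min(t,t')$ on the tree edges. In each ordering of all the times, the resulting bound is a monomial times an integrable logarithm. Rescale the $m$ smallest times by a common small factor. If they consist of one or two triangle times and nothing else, then $\Phi$ has degree two or three in this factor. In every other case the rescaled sites touch a tree edge, which contributes degree one, and the degree of $\Phi$ is non-negative. The total degree is thus at least one for every $m$. Large times are exponentially damped. For a graph with $N$ sites, the integral therefore converges when all $|q_j|<1/N$, and \eqref{eq:chi} gives the locally uniform limit.

\paragraph{Triangle correlator}
Let $|q_i|\le1/12$, and let $(u,v)\in\mathcal R$ with $u$ large. In \eqref{eq:Tsector}, with $t=1$,
\begin{equation}
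P=X\cdot(t_1,t_2,t_3)+u(s_1-s_3)+v(s_3-s_2).
\end{equation}
Since $|u-v|<k_3$, the difference $P-u\delta$ is a polynomial in $r_1,r_2$ with bounded coefficients. Also $P/(1+u\delta)$ is bounded above and away from zero. Therefore
\begin{equation}
\big|P^{-q_{123}}-(u\delta)^{-q_{123}}\big|\lesssim(u\delta)^{-3/4}.
\end{equation}
For $u\delta\ge1$ this follows from the mean value theorem, and for $u\delta\le1$ by bounding the two terms separately. The function $\delta^{-3/4}$ is integrable on the unit square.

Where $r_1r_2\le1/2$ we have $\delta\ge1/2$. There the derivatives $\partial_{r_1}$, $\partial_{r_2}$ and $\partial_{r_1}\partial_{r_2}$ of the same difference are also $O(u^{-3/4})$. This controls the subtractions \eqref{eq:subtract} at $r_1=0$ and $r_2=0$, and gives
\begin{equation}
q_l\,q_{jl}\,q_{123}\,\big(T-T_\infty\,u^{-q_{123}}\big)=O(u^{-3/4}).
\end{equation}
Finally, $Q=k_3^2u^2+O(u)$ on $\mathcal R$, so $\int\dd v/\sqrt Q=2/u+O(u^{-2})$. For ${\rm Re}\,q_i>0$, the part of \eqref{eq:EQ} with $u>\Lambda$ is then
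\begin{equation}
\frac\pi2\,T_\infty(q)\,\frac{\Lambda^{-q_{123}}}{q_{123}}
\end{equation}
plus a remainder. Multiplied by $\Pi(q)$, the remainder is holomorphic near $q=0$ and uniformly $O(\Lambda^{-3/4})$. This proves \eqref{eq:limE}.

\end{document}
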